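\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A short proof for the cover time of the emerging giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p=\frac{1+\e}{n}$, where $\e\to0$ and $N=\e^3n\to\infty$. Frieze, Pegden and Tkocz proved that with high probability (w.h.p.) the cover time of the giant component of $G_{n,p}$ is asymptotic to $n\log^2N$. We give a short proof of their theorem, for the same range of $\e$, that avoids the Gaussian free field. It uses only the description of the giant by Ding, Kim, Lubetzky and Peres and textbook facts about random walks.
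\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite connected graph. Its {\em cover time} $C_G$ is the expected number of steps that a simple random walk needs to visit all of $V$, maximized over the starting vertex. We write $A_n\approx B_n$ when $A_n/B_n\to1$.

For constant $c>1$, Cooper and Frieze \cite{CF} found the asymptotic cover time of the giant component $C_1$ of $G_{n,c/n}$. It is w.h.p.\ $(1+o(1))\varphi(c)n\log^2n$, for an explicit function $\varphi$ that tends to $1$ as $c\to1$. For the emerging giant, where $c=1+\e$ with $\e\to0$ and $\e^3n\to\infty$, Barlow, Ding, Nachmias and Peres \cite{BDNP} obtained the order of magnitude $n\log^2(\e^3n)$. Cooper, Frieze and Lubetzky \cite{CFL} then found the asymptotic cover time of its 2-core. Their conjecture for the whole component was settled by Frieze, Pegden and Tkocz.

\begin{theorem}[\cite{FPT}]\label{main}
Suppose that $\e=\e(n)>0$ satisfies $\e\to0$ and $N=\e^3n\to\infty$, and let $C_1$ be the largest component of $G_{n,(1+\e)/n}$. Then w.h.p.
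\[
C_{C_1}\approx n\log^2N.
\]
\end{theorem}

The proof in \cite{FPT} is the only previous one that we know of. It uses Zhai's theorem \cite{Z}, which sharpens work of Ding, Lee and Peres \cite{DLP}, to pass to the maximum of a Gaussian free field. That maximum is estimated by Gaussian comparison, concentration and chaining. The resistance bounds that this requires come from a long argument involving mixing times, the First Visit Time Lemma and the short cycles of the kernel. The asymptotic diameter of $C_1$ is also used.

We keep the model of the giant from \cite{DKLP}, on which \cite{FPT} also relies, and need none of these other tools. There are three points to the proof.
\begin{enumerate}[(a)]
\item The lower bound is Matthews' inequality. This is the argument of \cite[Section 4.1]{BDNP}, with more care over the constants.
\item The resistances in the 2-core are controlled by a single application of Thomson's principle. We use a flow that is chosen in the kernel before the edges are subdivided.
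\item The upper bound is a union bound over a chain of nets, applied directly to the local times of the walk. Chaining of local times is due to Kahn, Kim, Lov\'asz and Vu \cite{KKLV} and was refined in \cite{BDNP}, in both cases with the loss of at least a constant factor. We avoid the loss by working with square roots of local times and treating the coarsest net separately.
\end{enumerate}
Section \ref{tools} collects the tools, and Section \ref{prf} proves Theorem \ref{main}.

\section{Tools}\label{tools}
\subsection{Random walks and effective resistance}
Graphs may have multiple edges and loops, and a loop adds two to the degree $D(v)$. Let $\tau(u,v)$ be the expected number of steps for the walk to reach $v$ from $u$. Let $R(u,v)$ be the effective resistance when every edge is a unit resistor. It is a metric, and $R(u,v)\leq\dist(u,v)$. The following facts, for $u\neq v$, are standard; see \cite[Chapters 1, 9--11 and 13]{LPW}.
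\begin{enumerate}[(W1)]
\item $\tau(u,v)+\tau(v,u)=2|E|R(u,v)$, and the mean return time to $u$ is $2|E|/D(u)$.
\item A walk from $u$ reaches $v$ before returning to $u$ with probability $1/(D(u)R(u,v))$.
\item (Thomson's principle.) $R(u,v)$ is the minimum of $\sum_{g\in E}\theta_g^2$ over unit flows $\theta$ from $u$ to $v$. The minimizer is the unit current. Since it is acyclic, it has $|\theta_g|\leq1$ for all $g$ and sends nothing into $u$.
\item (Matthews' inequality.) If $S\subseteq V$ and $|S|\geq2$, then $C_G\geq\log|S|\cdot\min_{u,v\in S,\,u\ne v}\tau(u,v)$.
\item (Cheeger's inequality.) Let $\Phi(G)=\min e(S,V\setminus S)/D(S)$, taken over sets $S$ whose degree sum satisfies $0<D(S)\leq|E|$. If $\sum_xD(x)\phi(x)=0$, then
\[
\sum_{xy\in E}(\phi(x)-\phi(y))^2\geq\tfrac12\Phi(G)^2\sum_xD(x)\phi(x)^2.
\]
\end{enumerate}
Apply (W5) to the potential $\phi$ of the unit current from $u$ to $v$. The left side is $R(u,v)$, and $\sum_xD(x)\phi(x)^2\geq\frac12(\phi(u)-\phi(v))^2=\frac12R(u,v)^2$. This gives the well-known bound
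\begin{equation}\label{expander}
R(u,v)\leq4/\Phi(G)^2.
\end{equation}

\subsection{Local times}
Run the walk in continuous time, letting it wait at each vertex $v$ for an exponential time of rate $D(v)$. The sequence of steps is still a simple random walk. For $a>0$, let $\sigma_v(a)$ be the moment at which the total time spent at $v$ reaches $a^2$.

Tail bounds of the following form are familiar from work on two-dimensional cover times \cite{AB,BK}. A weaker one is used in \cite{KKLV,BDNP}.

\begin{lemma}\label{two}
Let $u\neq v$ and $a>b>0$. For any starting vertex,
\begin{equation}\label{tail}
\Pr\brac{\sigma_v(b)>\sigma_u(a)}\leq\exp\set{-\frac{(a-b)^2}{R(u,v)}}.
\end{equation}
A walk started at $u$ avoids $v$ up to time $\sigma_u(a)$ with probability exactly $e^{-a^2/R(u,v)}$.
\end{lemma}
\begin{proof}
Write $R=R(u,v)$ and erase the time spent outside $\set{u,v}$. By (W2), what remains is a two-state Markov chain that switches at rate $1/R$ in each direction. We can generate it from two independent Poisson processes of rate $1/R$, one for each state, each running only while the chain is in its state. Let $X$ count the switches out of $u$ during the first $a^2$ units of time at $u$. Let $Y$ count the switches out of $v$ during the first $b^2$ units of time at $v$. Then $X$ and $Y$ are independent Poisson variables with means $a^2/R$ and $b^2/R$. The last assertion of the lemma says that $\Pr(X=0)=e^{-a^2/R}$.

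At time $\sigma_u(a)$ the chain is at $u$, so each of the $X$ switches to $v$ has been followed by a switch back. Hence $\sigma_v(b)>\sigma_u(a)$ implies $Y\geq X$. Finally,
\[
\Pr(Y\geq X)\leq\E\brac{(a/b)^{Y-X}}=\exp\set{\frac{b^2}{R}\brac{\frac ab-1}+\frac{a^2}{R}\brac{\frac ba-1}}=e^{-(a-b)^2/R}.\qedhere
\]
\end{proof}

The next lemma converts time spent at one vertex into a number of steps.

\begin{lemma}\label{rounds}
Suppose that $|V|\geq2$, and fix $v_0\in V$ and $a>0$. Let $\beta$ be the probability that a walk started at $v_0$ has not visited every vertex by time $\sigma_{v_0}(a)$. Then
\[
C_G\leq2|E|a^2\brac{\frac1{\log(1/\beta)}+\frac1{1-\beta}}.
\]
\end{lemma}
\begin{proof}
For $v\neq v_0$ we have $\beta\geq e^{-a^2/R(v,v_0)}$ by Lemma \ref{two}. So (W1) gives $\tau(v,v_0)\leq2|E|R(v,v_0)\leq2|E|a^2/\log(1/\beta)$.

Once the walk is at $v_0$, cut it into i.i.d.\ rounds, each of which spends time $a^2$ at $v_0$. A round makes a Poisson number of excursions from $v_0$, with mean $a^2D(v_0)$. By (W1) it therefore has $2|E|a^2$ steps on average. The index of the first round that visits every vertex is a stopping time with mean $1/(1-\beta)$, and Wald's identity completes the proof.
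\end{proof}

\subsection{Structure of the emerging giant}
Define $\mu\in(0,1)$ by $\mu e^{-\mu}=(1+\e)e^{-(1+\e)}$. Taylor expansion gives $1-\mu\approx\e$. The model $H$ of Ding, Kim, Lubetzky and Peres \cite{DKLP} is built in three steps.
\begin{enumerate}[Step 1.]
\item Draw $\Lambda$ from the normal distribution with mean $1+\e-\mu$ and variance $1/(\e n)$; w.h.p.\ $\Lambda\approx2\e$. Draw $n$ independent Poisson$(\Lambda)$ variables, keep those that are at least $3$, and condition on their sum being even. The {\em kernel} $K_1$ is the random (configuration) multigraph with these degrees.
\item Subdivide each edge $f$ of $K_1$ into a path $P_f$ with $\ell_f$ edges. The $\ell_f$ are independent, with $\Pr(\ell_f=i)=(1-\mu)\mu^{i-1}$ for $i\geq1$. Call the result $K_2$.
\item Make each vertex of $K_2$ the root of an independent Galton-Watson tree with Poisson$(\mu)$ offspring. The result is $H$.
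\end{enumerate}

\begin{theorem}[{\cite[Theorem 2 and Lemma 3.5]{DKLP}}]\label{model}
Let $\e$ be as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item A graph property that holds w.h.p.\ for $H$ also holds w.h.p.\ for $C_1$.
\item There is a constant $\alpha>0$ such that w.h.p.\ $|E(K_1)|\approx2N$ and $\Phi(K_1)\geq\alpha$.
\end{enumerate}
\end{theorem}

From now on we fix, for each $n$, an arbitrary kernel $K_1$ with the properties in (b), and a vertex $v_0$ of $K_1$. In particular $H$ is connected. Unless we say otherwise, probabilities and expectations refer to Steps 2 and 3.

\begin{lemma}\label{size}
W.h.p.\ $|V(K_2)|\approx2N/\e$ and $|E(H)|\approx2\e n$.
\end{lemma}
\begin{proof}
Steps 2 and 3 do not change the number of edges minus the number of vertices, which is $O(N)$. The sum $|E(K_2)|=\sum_f\ell_f$ has mean $\approx2N/\e$ and variance $O(N/\e^2)$, so Chebyshev's inequality gives the first assertion. The size of one tree has mean $1/(1-\mu)$ and variance $\mu/(1-\mu)^3$. Given $K_2$ with $|V(K_2)|\approx2N/\e$, the number $|V(H)|$ therefore has mean $\approx2N/\e^2=2\e n$ and variance $O(N/\e^4)$. Apply Chebyshev's inequality again.
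\end{proof}

\subsubsection{Galton-Watson Trees}
Let $q_k$ be the probability that a Poisson$(\mu)$ Galton-Watson tree has at least $k$ levels, counting the root as the first. The following estimates are classical; compare \cite[Lemma 4.2]{DKLP2}.

\begin{lemma}\label{depth}
For all $k\geq1$ we have $(1-\mu)\mu^{k-1}\leq q_k\leq2/k$.
\end{lemma}
\begin{proof}
We have $q_1=1$ and $q_{k+1}=1-e^{-\mu q_k}$. Since $\frac1x+\frac12\leq\frac1{1-e^{-x}}\leq\frac1x+1$ for $x>0$,
\[
\frac1{q_k}+\frac12\leq\frac1{q_{k+1}}\leq\frac1{\mu q_k}+1.
\]
By induction, $k/2\leq1/q_k\leq\sum_{i=0}^{k-1}\mu^{-i}\leq\mu^{-(k-1)}/(1-\mu)$.
\end{proof}

\subsection{Effective resistance on $K_2$}
Fix a constant $\delta\in(0,1)$, on which implied constants may depend, and put $\lambda=(1-\delta)\e$. Then
\begin{equation}\label{gap}
1-\mu e^\lambda\approx\delta\e.
\end{equation}
With $R$ denoting resistance in $H$, define the {\em weight} of a vertex and of a set of vertices by
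\[
w(v)=e^{\lambda R(v,v_0)}\geq1,\qquad w(S)=\sum_{v\in S}w(v).
\]
The attached trees do not affect the weights of the vertices of $K_2$.

Koval, Peres and Trapman \cite{KPT} recently showed that the average resistance in $H$ is $O(1/\e)$, with Thomson's principle and the expansion of the kernel among their tools. We need an exponential moment. The next lemma takes the place of the resistance analysis in \cite{FPT}.

\begin{lemma}\label{core}
$\E\,w(V(K_2))=O(N/\e)$.
\end{lemma}
\begin{proof}
Fix an edge $f$ of $K_1$ and an endpoint $x$ of $f$. Let $\theta$ be the unit current from $x$ to $v_0$ in the graph $K_1$, with $\theta=0$ if $x=v_0$. It does not depend on the path lengths. By (W3) and \eqref{expander},
\[
\theta_g^2\leq1\text{ for all }g,\qquad\sum_{g\in E(K_1)}\theta_g^2\leq\rho:=4/\alpha^2.
\]
Let $v\neq v_0$ be a vertex of $P_f$. Send $\theta_g$ along each path $P_g$, and add a unit flow along $P_f$ from $v$ to $x$. This gives a unit flow from $v$ to $v_0$ in $H$. Since $\theta$ sends nothing into $x$, the two contributions on $P_f$ have opposite directions, and so their sum has absolute value at most $1$. By (W3),
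\[
R(v,v_0)\leq\ell_f+\sum_{g\neq f}\theta_g^2\ell_g,
\]
and this is also true for $v=v_0$.

The path $P_f$ has at most $2\ell_f$ vertices. Let $\ell$ denote a generic path length. By independence, and then Jensen's inequality for the concave functions $t\mapsto t^{\theta_g^2}$,
\[
\E\,w(V(P_f))\leq2\,\E\brac{\ell e^{\lambda\ell}}\prod_{g\neq f}\E\brac{e^{\lambda\theta_g^2\ell}}\leq2\,\E\brac{\ell e^{\lambda\ell}}\brac{\E\,e^{\lambda\ell}}^{\rho}.
\]
By \eqref{gap},
\[
\E\,e^{\lambda\ell}=\frac{(1-\mu)e^\lambda}{1-\mu e^\lambda}=O(1),\qquad\E\brac{\ell e^{\lambda\ell}}=\frac{(1-\mu)e^\lambda}{(1-\mu e^\lambda)^2}=O(1/\e).
\]
Now sum over the $O(N)$ edges $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{prf}
By Theorem \ref{model}, it is enough to show that w.h.p.\ $C_H\approx n\log^2N$.

\subsection{Lower Bound}
As in \cite{BDNP} and \cite{FPT}, we select one vertex from each of many deep trees.

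\begin{lemma}
W.h.p.\ $C_H\geq(1-o(1))n\log^2N$.
\end{lemma}
\begin{proof}
Let $h=\lceil(2\e)^{-1}\log N\rceil$, and call an attached tree {\em deep} if it has a vertex at distance $h$ from its root. By Lemma \ref{depth}, a tree is deep with probability at least $(1-\mu)\mu^h=\e N^{-1/2+o(1)}$. Given $K_2$ as in Lemma \ref{size}, the number of deep trees is binomial with mean at least $N^{1/2-o(1)}$. So w.h.p.\ there are at least $N^{1/2-o(1)}$ of them. Discard those with more than $|E(H)|/\log N$ edges, of which there are at most $\log N$. Form $S$ by taking one vertex at depth $h$ from each remaining deep tree. Then $\log|S|\geq(\frac12-o(1))\log N$.

Let $u,v\in S$ be distinct, let $T$ be the tree containing $v$, and let $x$ be its root. Then $R(x,v)=h$, both in $H$ and in $T$. Until it reaches $x$, a walk from $v$ is a walk on $T$, so (W1) for $T$ gives $\tau(v,x)\leq2|E(T)|h$. A walk from $u$ must pass through $x$ to reach $v$. By (W1) for $H$ and Lemma \ref{size},
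\[
\tau(u,v)\geq\tau(x,v)=2|E(H)|h-\tau(v,x)\geq2|E(H)|h\brac{1-\frac1{\log N}}\approx2n\log N.
\]
The lemma now follows from (W4).
\end{proof}

\subsection{Upper Bound}
The plan is to show that, once the walk has spent long enough at $v_0$, it has spent some time at every vertex of a net of mesh about $1/\e$. This step determines the constant. We then pass to finer and finer nets, at negligible cost, until we reach $V(H)$. Put
\[
s=\frac{(1+\delta)\log N}{2\sqrt\lambda},\qquad a=(1+\delta)s.
\]
Given $H$, let $\beta=\beta(H)$ be the probability that a walk started at $v_0$ has not visited every vertex by time $\sigma_{v_0}(a)$.

\begin{lemma}\label{nets}
For each integer $1\leq k\leq1/\e$ there is a set $U_k\subseteq V(H)$, determined by $H$, such that every vertex of $H$ is within distance $2(k-1)$ of $U_k$ and, uniformly in $k$,
\[
\E\,w(U_k)=O\brac{\frac N{(\e k)^2}}.
\]
\end{lemma}

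\begin{lemma}\label{chain}
$\E\,\beta=O(N^{-\delta})$.
\end{lemma}

Lemma \ref{chain} and Markov's inequality show that w.h.p.\ $\beta\leq N^{-\delta/2}$. By Lemmas \ref{rounds} and \ref{size} we then have, w.h.p.,
\[
C_H\leq(1+o(1))\,2|E(H)|a^2\approx4\e n\cdot\frac{(1+\delta)^4\log^2N}{4(1-\delta)\e}=\frac{(1+\delta)^4}{1-\delta}\,n\log^2N.
\]
As $\delta$ is arbitrary, this is the required upper bound. We finish by proving the two lemmas.

\subsubsection{Proof of Lemma \ref{nets}}
As in \cite{BDNP} and \cite{FPT}, the net is chosen from vertices that have distant descendants. Let $B_k$ consist of $V(K_2)$ together with every tree vertex whose subtree has at least $k$ levels. Condition on $K_2$. For $d\geq1$, the tree rooted at $x$ contains on average $\mu^dq_k$ vertices of $B_k$ at depth $d$, and each has weight $e^{\lambda d}w(x)$. By Lemmas \ref{depth} and \ref{core}, \eqref{gap} and $\e k\leq1$,
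\[
\E\,w(B_k)\leq\brac{1+\frac{q_k}{1-\mu e^\lambda}}\E\,w(V(K_2))=O\brac{\frac N{\e^2k}}.
\]
Split $B_k$ into $k$ classes according to $\dist(v,v_0)$ modulo $k$. Let $U_k$ be a class of least weight, together with $v_0$. Then $w(U_k)\leq1+w(B_k)/k$, which gives the bound on $\E\,w(U_k)$.

Now take any vertex $v$ and a shortest path $v=x_0,x_1,x_2,\ldots$ to $v_0$. This path climbs to the root of the tree containing $v$ and then stays in $K_2$, so $x_i\in B_k$ for all $i\geq k-1$. Either it reaches $v_0$ within $2k-2$ steps, or $x_{k-1},\ldots,x_{2k-2}$ represent all $k$ classes. In both cases it meets $U_k$ within $2k-2$ steps.\qed

\subsubsection{Proof of Lemma \ref{chain}}
Let $J=\lfloor\log_2(1/\e)\rfloor$. For $0\leq j\leq J$ put
\[
V_j=U_{2^{J-j}},\qquad a_j=2^{-j/4}\delta s.
\]
By Lemma \ref{nets}, $V_J=V(H)$ and
\begin{equation}\label{netsize}
\E|V_j|\leq\E\,w(V_j)=O(4^jN).
\end{equation}
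For $j\geq1$ and $v\in V_j$, let $u_j(v)$ be a vertex of $V_{j-1}$ nearest to $v$. Then
\begin{equation}\label{mesh}
R(v,u_j(v))\leq\dist(v,u_j(v))\leq2^{2-j}/\e.
\end{equation}

Fix $H$, start the walk at $v_0$, and consider the inequalities
\begin{align}
\sigma_v(a_0)&\leq\sigma_{v_0}(a)&&\text{for }v\in V_0,\label{coarse}\\
\sigma_v(a_j)&\leq\sigma_{u_j(v)}(a_{j-1})&&\text{for }v\in V_j,\ 1\leq j\leq J.\label{fine}
\end{align}
If they all hold, then by induction $\sigma_v(a_j)\leq\sigma_{v_0}(a)$ for all $j$ and all $v\in V_j$. Taking $j=J$, we see that every vertex has been visited by time $\sigma_{v_0}(a)$. So $\beta$ is at most the sum of the probabilities that these inequalities fail. An inequality whose two vertices coincide cannot fail, and for the others we use \eqref{tail}.

For \eqref{coarse}, note that $a-a_0=s$. With $R=R(v,v_0)$, the AM-GM inequality gives $s^2/R+\lambda R\geq2s\sqrt\lambda=(1+\delta)\log N$. The failure probability is therefore at most
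\[
e^{-s^2/R}\leq N^{-1-\delta}w(v).
\]
For \eqref{fine}, we use \eqref{mesh} and $\e s^2\geq\frac14\log^2N$. With $c=(2^{1/4}-1)^2\delta^2/16$,
\[
\frac{(a_{j-1}-a_j)^2}{R(v,u_j(v))}\geq\frac{(2^{1/4}-1)^2\,2^{-j/2}\delta^2s^2}{2^{2-j}/\e}\geq c\,2^{j/2}\log^2N\geq2j\log N,
\]
where the last step holds for all $j\geq1$ once $N$ is large. The failure probability is thus at most $N^{-2j}$.

Adding up, we get $\beta\leq N^{-1-\delta}w(V_0)+\sum_{j=1}^J|V_j|N^{-2j}$. Taking expectations over $H$ and using \eqref{netsize},
\[
\E\,\beta=O\Big(N^{-\delta}+\sum_{j\geq1}4^jN^{1-2j}\Big)=O(N^{-\delta}).
\]
This proves Lemma \ref{chain}, and with it Theorem \ref{main}.\qed

\end{document}
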